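\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\calA}{\mathcal A}\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}\newcommand{\calO}{\mathcal O}
\newcommand{\calQ}{\mathcal Q}\newcommand{\calU}{\mathcal U}
\newcommand{\Mloc}{{\rm M}^{\rm loc}}
\newcommand{\Mspl}{{\rm M}^{\rm spl}}
\newcommand{\Mnv}{{\rm M}^{\rm naive}}
\newcommand{\Aloc}{\calA^{\rm loc}_{\mathbf K}}
\newcommand{\Aspl}{\calA^{\rm spl}_{\mathbf K}}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}\newcommand{\WW}{\mathbb W}
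\newcommand{\mm}{\mathfrak m}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Def}{Def}

\begin{document}
\title[Semi-stable models at arbitrary primes and levels]{Semi-stable models for ramified unitary Shimura varieties at arbitrary primes and parahoric levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unitary Shimura varieties with parahoric level at a prime $p$ which ramifies in the imaginary quadratic field; $p=2$ is allowed. In signature $(n-1,1)$ we define a splitting model at every parahoric level by explicit linear conditions, and we prove that it is semi-stable without any blow-up. In every other signature we determine exactly the levels at which the local model has an equivariant semi-stable resolution. At these levels we obtain semi-stable models of the Shimura varieties.
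\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
This paper concerns the semi-stable reduction of unitary Shimura varieties at a ramified prime $p$. Zachos and Zhao \cite{ZZ} treat the case where $p$ is odd, the signature is $(n-1,1)$ and the level is the stabilizer of a vertex lattice. They construct a flat splitting model and make it semi-stable by one blow-up. We remove the assumptions on $p$ and on the level, and we replace the blow-up by a moduli problem. We then decide, for every signature and level, whether such a resolution exists. Throughout, \emph{semi-stable} means regular and flat, with special fiber a reduced divisor with strict normal crossings.

\subsection{}
Let $K$ be an imaginary quadratic field and $W$ a hermitian space over $K$ of signature $(r,s)$, with $1\le s\le r$ and $n=r+s$. Put $G=GU(W)$ and $m=\lfloor n/2\rfloor$. Let $p$ be any prime ramified in $K$, let $F=K\otimes\mathbb Q_p$, and let $\pi$ be a uniformizer of $F$. We do not assume that $W\otimes\mathbb Q_p$ is split.

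A point of the building of $G(\mathbb Q_p)$ gives a lattice chain, whose type is a non-empty set $I=\{\ell_0<\dots<\ell_h\}\subset\{0,\dots,m\}$; see \S\ref{lattices}. For odd $p$ this is the indexing of \cite{PR2,ZZ}. Let $P_I=\calG(\mathbb Z_p)$ be the stabilizer of the chain, with $\calG$ its smooth Bruhat--Tits model, and let $\mathbf K=K^pP_I$ with $K^p$ sufficiently small. We write $\Aloc$ for the closure of ${\rm Sh}_{\mathbf K}\otimes F$ in the moduli scheme of chains of abelian schemes over $O_F$, and $\Mloc$ for the local model over $O_F$.

\subsection{}
Our splitting model adds to a point of $\Aloc$ one line for each lattice in half of the chain. The last line splits a certain quadric into two hyperplanes, and we require the Hodge filtration to lie in a specified one of them (Definition \ref{defspl}).

\begin{Theorem}\label{main1}
Let $s=1$, and let $p$ and $I$ be arbitrary. The resulting moduli scheme $\Aspl$ is projective over $\Aloc$ and has generic fiber ${\rm Sh}_{\mathbf K}\otimes F$. Moreover:
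\begin{itemize}
\item[a)] There is a local model diagram $\Aspl\leftarrow\widetilde{\calA}^{\rm spl}_{\mathbf K}\rightarrow\Mspl$, in which the left arrow is a $\calG$-torsor and the right arrow is smooth and equivariant.
\item[b)] $\Aspl$ is semi-stable over $O_F$.
\end{itemize}
\end{Theorem}

The local statement behind b) holds for every ramified quadratic extension of $p$-adic fields.

\begin{Theorem}\label{main2}
A torus torsor over $\Mspl$ is smooth over
\[
\Spec O_F[t_0,\dots,t_h,x_0,\dots,x_{h+1}]/(t_0\cdots t_h\,x_0\cdots x_{h+1}-\pi).
\]
In particular $\Mspl$ is semi-stable, and its special fiber is a sum of $2h+3$ smooth $\calG$-stable divisors, some of which may be empty.
\end{Theorem}

One might hope for the same in every signature. The next theorem shows exactly how far this is true. A \emph{semi-stable resolution} of $\Mloc$ is a projective morphism $X\to\Mloc$, with $X$ semi-stable, which is an isomorphism on generic fibers and is equivariant for the parahoric group scheme $\calG^\circ$. Let $\breve F$ be the completed maximal unramified extension of $F$.

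\begin{Theorem}\label{main3}
For every $p$, the scheme $\Mloc\otimes O_{\breve F}$ has a semi-stable resolution if and only if one of the following holds:
\begin{itemize}
\item[(i)] $s=1$;
\item[(ii)] $0\in I$;
\item[(iii)] $n=2m$, and $I$ contains $m$ or $m-1$;
\item[(iv)] $n=2m+1$ and $I=\{m\}$.
\end{itemize}
\end{Theorem}

Note the contrast between (iii) and (iv). For odd $n$ and $s\ge2$, enlarging $I=\{m\}$ destroys the resolution unless $0$ is added too.

\begin{Theorem}\label{main4}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iv)}, or that $n=2m$ and $m\in I$. Then ${\rm Sh}_{\mathbf K}\otimes F$ has a semi-stable model over $O_F$ which is projective over $\Aloc$. The same holds with $P_I$ replaced by the parahoric subgroup $P_I^\circ$.
\end{Theorem}

\subsection{}
We recall the earlier work. Splitting models are due to Pappas and Rapoport \cite{PR1}. For $p$ odd and $s=1$, semi-stable models were found by Pappas \cite{P} and Kr\"amer \cite{Kr} when $I=\{0\}$, and by Zachos--Zhao \cite{ZZ} and He--Luo--Shi \cite{HLS} at the other vertices. The model of \cite{HLS} is defined as a flat closure, and a moduli description is asked for there. The case $h=0$ of Theorem \ref{main2} provides one. Luo \cite{Luo} describes $\Mloc$ itself for $p$ odd, $s=1$ and any $I$. Regular models for $s=2,3$ at particular vertices are in \cite{Z,ZZ1}, and other groups at maximal parahoric level are treated in \cite{YZZ}. For $p=2$, Yang \cite{Y1,Y2} constructs local models and local model diagrams for odd $n$ at the two special vertices. As in his work, the basic object for us is a quadratic form.

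Several of our tools have well-known sources. The description of $\calG$ follows the method of Gan and Yu \cite{GY}. The blow-ups in \S\ref{single} are those of Faltings \cite{Fa} and Kausz \cite{Ka}. In \S\ref{graph} we use spaces of broken $\Gm$-orbits, as in \cite{Th,Dr}. The strategy of \S\ref{shimura} is that of Kisin and Pappas \cite{KP}.

Two limitations should be noted. For $p=2$ the moduli description of $\Aspl$ is relative to the flat closure $\Aloc$. Also, the negative half of Theorem \ref{main3} concerns equivariant resolutions of the local model over $O_{\breve F}$. It does not exclude other models of the Shimura variety, or resolutions after a ramified base change.

\section{Preliminaries}

\subsection{Pairings and standard lattices}\label{lattices}
Let $F_0$ be a finite extension of $\mathbb Q_p$ or of $\breve{\mathbb Q}_p$, with residue field $k$. Let $F/F_0$ be a ramified quadratic extension with uniformizer $\pi$, and normalize $\val(\pi)=1$. Put
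\[
\delta=\pi-\bar\pi,\qquad \eps=\bar\pi/\pi,\qquad \pi_0=\pi\bar\pi .
\]
Then $\eps\equiv-1\bmod\pi$. The functional $\Tr(\delta^{-1}\,\cdot)$ sends $1$ to $0$ and $\pi$ to $1$.

Let $(V,\phi)$ be a hermitian space of dimension $n$, with $\phi$ linear in the second variable. We use the quadratic form, its polar form and the skew-hermitian form
\[
q(v)=\phi(v,v),\qquad (v,v')=\Tr\phi(v,v'),\qquad \Omega=\delta\phi .
\]
By \cite[\S2]{BT}, the building of $U(V)$ is the set of additive norms $\alpha$ on $V$ which are maximal subject to $\val\Omega(v,v')\ge\alpha(v)+\alpha(v')$ and $\val q(v)\ge2\alpha(v)-1$. Each such norm is split by a Witt decomposition. That is, there are hyperbolic pairs $e_{\pm i}$ with $\Omega(e_i,e_{-i})=1$ and $\alpha(e_{\pm i})=\pm y_i$, and $2\alpha=1+\val q$ on the anisotropic kernel. We may assume $0\le y_i\le\frac12$.

Let $V_0$ be the sum of the planes with $y_i=0$. Let $V_\infty$ be the sum of the anisotropic kernel and the planes with $y_i=\frac12$. Group the other planes by increasing values of $y_i$ into spaces $V_j\oplus V_j^*$, $1\le j\le h$, with $V_j$ spanned by vectors $e_{-i}$. Thus
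\[
V=V_0\oplus\bigoplus_{j=1}^h(V_j\oplus V_j^*)\oplus V_\infty .
\]
Define $I$ by $\dim V_0=2\ell_0$ and $\dim V_j=\ell_j-\ell_{j-1}$, so that $\dim V_\infty=n-2\ell_h$.

The lattice $\Lambda_h=\{\alpha>-\frac12\}$ has a basis consisting of the $e_{\pm i}$ outside $V_\infty$ and a basis of $\Lambda_h\cap V_\infty$. On $\Lambda_h\cap V_\infty$ the form $\Omega$ is divisible by $\pi$, and $q$ induces a nondegenerate quadratic form modulo $\pi$ with polar form $\Omega/\pi$. Nondegenerate means that the quadric is smooth. So the polar form is perfect unless $p=2$ and $n$ is odd; in that case its radical is a line on which $q\ne0$.

For $0\le j\le h$, define $\Lambda_{j-1}$ and its basis by multiplying the basis vectors of $\Lambda_j$ which lie in $V_j$ by $\pi$. We get a periodic chain
\[
\Lambda_{-1}\subset\Lambda_0\subset\dots\subset\Lambda_h\subset\pi^{-1}\Lambda_{-1}.
\]
The form $q$ is integral on $\Lambda_h$, and $b(x,x')=(x,\pi^{-1}x')$ is integral on $\Lambda_0\times\Lambda_{-1}$. Up to scaling, the remaining balls of $\alpha$ are the lattices $\{v\in\Lambda_{-1}:\Omega(v,\Lambda_j)\subset\pi O_F\}$. Hence $\Lambda_\bullet$ and $\alpha$ have the same stabilizer in $GU(V)$.

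Let $R$ be an $O_F$-algebra and $\Lambda$ a lattice with a basis. Put $\Lambda_R=\Lambda\otimes_{O_{F_0}}R$, $t=\pi\otimes1$ and $\Lambda^+_R=\Lambda_R/(t-\pi)$. An element of $\Lambda_R$ is written $x=x^++(t-\pi)y$ with $x^+,y\in R^n$. Its image modulo $t-\bar\pi$ is $x^-=x^+-\delta y$, and its image in $\Lambda_R/t=(R/\pi_0)^n$ is $x^+-\pi y$. On coordinate vectors, $\Omega$ will denote the \emph{bilinear} form given by its Gram matrix. On $\Lambda_{h,R}$ we have
\begin{equation}\label{qformula}
q(x)=Q(x^+)-\Omega(y,x^+),\qquad Q(w)=\delta^{-1}\Omega(w,w).
\end{equation}
The form $Q$ is integral. It involves only the $V_\infty$-coordinates and is nondegenerate in them. The map $\Lambda_{j-1,R}\to\Lambda_{j,R}$ is given by
\begin{equation}\label{transition}
(x^+,y)\longmapsto(\pi x^+,\,x^++\bar\pi y)
\end{equation}
on the $V_j$-coordinates and is the identity on the others.

\subsection{Parahoric group schemes}
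Let $\calQ$ be the lattice of forms $q'(v)=\phi'(v,v)$, with $\phi'$ hermitian, such that $q'$ is integral on $\Lambda_h$ and the associated $b'$ is integral on $\Lambda_0\times\Lambda_{-1}$. Write $(e_i)$ for the basis of $\Lambda_h$, and put $D=V_\infty\oplus\bigoplus V_j^*$. Call a pair of basis vectors \emph{divided} if one lies in $D$ and the other in $D\oplus V_0$. Coordinates on $\calQ$ are the $q'(e_i)\in O_{F_0}$ and the $\Omega'(e_i,e_l)$ for $i<l$. The latter range over $\pi O_F$ for divided pairs and over $O_F$ otherwise. The smooth group scheme ${\rm Aut}(\Lambda_\bullet)$ acts on $\calQ$.

\begin{Proposition}\label{group}
{\rm a)} For any $O_{F_0}$-algebra $S$, the module $\calQ\otimes S$ is the set of pairs consisting of a quadratic form $q'$ on $\Lambda_{h,S}$, with polar form $(\,,)'$, and a bilinear form $b'$ on $\Lambda_{0,S}\times\Lambda_{-1,S}$, such that for $a\in O_F$
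\begin{equation}\label{relations}
\begin{gathered}
q'(ax)=a\bar a\,q'(x),\qquad b'(ax,x')=b'(x,\bar ax'),\\
b'(x,\pi x')=(x,x')'\ \ (x'\in\Lambda_{h,S}),\qquad b'(x,x)=\Tr(\pi^{-1})q'(x)\ \ (x\in\Lambda_{-1,S}).
\end{gathered}
\end{equation}
{\rm b)} The orbit map ${\rm Aut}(\Lambda_\bullet)\times\Gm\to\calQ$, $(g,c)\mapsto c^{-1}q\circ g$, is smooth.
\end{Proposition}

\begin{proof}
a) The relations imply $(ax,x')'=(x,\bar ax')'$ and $(x,\pi x)'=\Tr(\pi)q'(x)$, and also $b'(x',x)=b'(x,\eps^{-1}x')$ on $\Lambda_{-1,S}$. So a solution is determined by the $q'(e_i)$ together with the values on $(e_i,e_l)$ and $(e_i,\pi e_l)$, $i<l$, of $b'$ for divided pairs (ordered so that $e_l\in D$) and of $(\,,)'$ for the others. These values form a system of coordinates on $\calQ\otimes S$.

b) It suffices to show that the derivative at the identity is surjective. It sends an endomorphism $X$ to $\Omega(X\cdot,\cdot)+\Omega(\cdot,X\cdot)$. Here $X$ preserves the chain if and only if it preserves the flag $D\subset D+V_0\subset D+V_0+V_1\subset\cdots$ modulo $\pi$. If $p=2$ and $n$ is odd, choose the basis so that one vector $e_0\in V_\infty$ is orthogonal to all others; then $q(e_0)$ is a unit.

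For $i\ne0$ let $e_i^\vee\in\Lambda_h$ be the vector dual to $e_i$, taken for $\Omega/\pi$ on $V_\infty$ and for $\Omega$ elsewhere. The endomorphism $e_l\mapsto ae_i^\vee$ changes only the coordinate $\{i,l\}$. If $e_i\in V_\infty$ or $e_i\in V_j$ with $j\ge1$, then $e_i^\vee\in D$ and every $a\in O_F$ is allowed. The same holds if $e_i,e_l\in V_0$. The remaining pairs are divided, and $a\in\pi O_F$ is always allowed. As $\Tr(\delta^{-1}\pi O_F)=O_{F_0}$, we obtain all values of all coordinates except $q'(e_0)$. The factor $\Gm$ supplies that one.
\end{proof}

The fiber over $q$ is thus a smooth affine group scheme $\calG$. Its points over the maximal unramified extension form the stabilizer of $\alpha$, so it is the Bruhat--Tits stabilizer group scheme. Call a chain of $O_F\otimes S$-modules with forms $(q',b')$ \emph{standard} if it is \'etale locally similar to $(\Lambda_{\bullet,S},q,b)$. The similitudes then form a $\calG$-torsor. Over a local ring $S$, an $S$-free chain satisfying \eqref{relations} is standard as soon as its reduction is. Indeed, lifting the basis vectors trivializes the chain, and the orbit of $q$ is open in $\calQ$.

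\section{The unitary moduli problems}

\subsection{Local models}
Let $\Mnv$ be the projective $O_F$-scheme whose $R$-points are the families of $t$-stable subbundles $\calF_j\subset\Lambda_{j,R}$ of rank $n$, $-1\le j\le h$, which are compatible with the maps of the periodic chain and satisfy
\[
q(\calF_h)=0,\qquad b(\calF_0,\calF_{-1})=0 .
\]
Its generic fiber is a disjoint union of Grassmannians. A subspace $U$ corresponds to
\begin{equation}\label{generic}
\calF=\{x:\ x^+\in U,\ \ \Omega(x^+-\delta y,U)=0\}.
\end{equation}
The \emph{local model} $\Mloc$ is the closure of $\Gr(s,V)$. For odd $p$ it is the local model of \cite{PR2}, since duality recovers the other members of the self-dual chain.

We will use two elementary remarks. Let $X$ be an integral flat $O_F$-scheme on which \eqref{generic} extends to a subbundle $\calF\subset\Lambda_X$, and let $\pi\Lambda\subset\Lambda'\subset\Lambda$. By the Pl\"ucker embedding,
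\begin{equation}\label{fitting}
\calF\text{ extends for }\Lambda'\iff {\rm Fitt}_0\big(\Lambda_X/(\calF+\Lambda'_X)\big)\text{ is invertible.}
\end{equation}
Second, on a normal scheme, an ideal which agrees with an invertible ideal on all discrete valuation rings of the function field is equal to it.

\subsection{Splitting models}
Let $s=1$. For a line $L_j\subset\Lambda^+_{j,R}$, let $\calE_j\subset\Lambda_{j,R}$ be its preimage, of rank $n+1$, and let $a:\calE_j\to L_j$ be the projection. By \eqref{qformula}, $q$ vanishes on the kernel of $a$ in $\calE_h$. Hence
\[
q|_{\calE_h}=a\cdot\ell
\]
for a unique linear map $\ell:\calE_h\to L_h^{-1}$.

\begin{Definition}\label{defspl}
The \emph{splitting model} $\Mspl$ classifies a point $(\calF_j)$ of $\Mnv$ together with rank one subbundles $L_j\subset\Lambda^+_{j,R}$, $-1\le j\le h$, such that
\begin{itemize}
\item[(S1)] the $L_j$ are compatible with the maps of the periodic chain;
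\item[(S2)] $\calF_j\subset\calE_j$ for all $j$;
\item[(S3)] $\ell(\calF_h)=0$.
\end{itemize}
\end{Definition}

This is a projective $\calG$-scheme with generic fiber $\PP(V)$.

\begin{Remark}
Multiplication by $t-\bar\pi$ identifies $\Lambda_R^+$ with the kernel of $t-\pi$. Then (S2) becomes Kr\"amer's condition $(t-\bar\pi)\calF_j\subset L_j$. The new condition is (S3). For $p$ odd and $h=0$, flatness shows that $\Mspl$ is the flat closure studied in \cite{HLS}.
\end{Remark}

\section{Affine charts and semi-stability of the splitting model}

\subsection{The equations}
Let $\widetilde{\rm M}\to\Mspl$ be the torus torsor of choices of generators $v^{(j)}$ of $L_j$, $-1\le j\le h$, and of equations $\theta_j$ of the hyperplanes $\calF_j\subset\calE_j$, $0\le j\le h$. Write the elements of $\calE_j$ as $av^{(j)}+(t-\pi)y$, and write $\theta_j=\beta_ja+\varphi_j\cdot y$. The conditions define functions $t_0,\dots,t_h$, $\pi'$ and $x_1,\dots,x_{h+1}$ by
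\[
v^{(j-1)}\mapsto t_jv^{(j)},\qquad v^{(h)}\overset{\pi}\longmapsto\pi'v^{(-1)},\qquad \theta_j|_{\calE_{j-1}}=x_j\theta_{j-1},\qquad \ell=x_{h+1}\theta_h .
\]
Clearly $t_0\cdots t_h\pi'=\pi$.

Let $v_j$ be the $V_j$-component of $v^{(j-1)}$, and let $v_\infty$, $v_j^*$ be the components of $v^{(h)}$ in $V_\infty$, $V_j^*$. These determine all the vectors $v^{(i)}$:
\begin{equation}\label{vectors}
v^{(i)}_{V_j}=\begin{cases}t_{i+1}\cdots t_{j-1}\,v_j&(i<j),\\ t_{i+1}\cdots t_h\,\pi'\,t_0\cdots t_{j-1}\,v_j&(i\ge j),\end{cases}
\qquad v^{(i)}_D=t_{i+1}\cdots t_h\,v^{(h)}_D .
\end{equation}
For $1\le j\le h$ let $\omega_j$ be the $V_j$-component of $\varphi_j$. By \eqref{transition}, the other components of $\varphi_j$ are those of $x_j\varphi_{j-1}$. By \eqref{qformula}, $\ell=Q(v_\infty)a-\Omega(y,v^{(h)})$. Comparing coefficients of $y$ gives $v_j^*=x_{j+1}\cdots x_{h+1}\omega_j$. Comparing coefficients of $a$ gives
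\begin{equation}\label{equations}
v_j\cdot\omega_j+t_j\beta_j=x_j\beta_{j-1}\quad(1\le j\le h),\qquad Q(v_\infty)=x_{h+1}\beta_h .
\end{equation}

Let $\Theta$ be the Gram matrix of $\Omega/\pi$ on $\Lambda_0\times\Lambda_{-1}$. On $\calE_0\times\calE_{-1}$, with coordinates $(a,y)$ and $(a',y')$, we have
\begin{equation}\label{bformula}
b=a'\,(\psi\cdot y)+a\,(\psi'\cdot y')+\kappa aa',
\end{equation}
where $\psi=-\Theta v^{(-1)}$, $\psi'=\bar\Theta^tv^{(0)}$ and $\kappa=(v^{(0)})^t\,\delta^{-1}(\Theta-\bar\Theta)\,v^{(-1)}$.

\begin{Lemma}\label{x0}
There is a unique function $x_0$ with $\varphi_0=x_0\psi$ and $\pi'=x_0x_1\cdots x_{h+1}$. Moreover $\calF_{-1}$ is determined by the other data.
\end{Lemma}

\begin{proof}
We work over a local ring. Restricting $\ell$ to $\calE_0$ gives
\begin{equation}\label{restr}
\pi'\psi=x_1\cdots x_{h+1}\varphi_0 .
\end{equation}
Suppose first that $\psi$ and $\psi'$ are unimodular. Since $\calF_{-1}$ is a hyperplane in $\calE_{-1}$, it contains an element for which $(a',\psi'\cdot y')$ is unimodular. Pairing with it gives a unimodular form on $\calE_0$ which kills $\calF_0$. So $\varphi_0=x_0\psi$ for a unique $x_0$, and \eqref{restr} gives the formula for $\pi'$. Symmetrically, an element of $\calF_0$ gives an equation for $\calF_{-1}$.

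Otherwise $p=2$, $n$ is odd, and $v^{(0)}$ reduces into the radical line of $V_\infty$. Then the coefficient of $a$ in $\ell|_{\calE_0}$ is a unit. So $\beta_0,x_1,\dots,x_{h+1}$ are units, and \eqref{restr} gives $x_0$. If $t_0$ is a unit, then $\theta_0|_{\calE_{-1}}$ is an equation for $\calF_{-1}$. If not, then $v^{(-1)}$ reduces into $V_0$, so $\psi$ is unimodular and $\kappa$ is not a unit. Pairing with an element of $\calF_0$ with $(a,\psi\cdot y)=(x_0,-\beta_0)$ then gives an equation for $\calF_{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $T$ be the affine scheme in the theorem. Adjoin variables $v_0,\dots,v_h,v_\infty$, $\omega_1,\dots,\omega_h$ and $\beta_0,\dots,\beta_h$, and impose \eqref{equations}. The formulas above define $v^{(j)}$ and $\theta_j$ on the resulting scheme. Let $\calU$ be the open subscheme where they are all unimodular.

We claim that $\calU\to T$ is smooth. Number the equations \eqref{equations} from $1$ to $h+1$. Suppose that their relative differentials satisfy a nontrivial relation at a geometric point, and let $j$ be the first equation occurring in it. The coefficient of $d\beta_{j-1}$ shows $x_j=0$.

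If $j\le h$, the coefficients of $dv_j$ and $d\omega_j$ show $v_j=\omega_j=0$. Since $v^{(j-1)}\ne0$, \eqref{vectors} gives $t_j\ne0$. Then \eqref{equations} gives $\beta_j=0$, so $\theta_j=0$, a contradiction. If $j=h+1$, then $\pi'=0$ and all $v_i^*=0$, so $v_\infty=v^{(h)}\ne0$. But $Q$ and $dQ$ both vanish at $v_\infty$, contrary to nondegeneracy. This proves the claim. In particular $\calU$ is flat and reduced.

By Lemma \ref{x0} the map $\widetilde{\rm M}\to\calU$ is a monomorphism. It satisfies the valuative criterion, because $\Mspl$ is proper and the $v^{(j)},\theta_j$ are unimodular on $\calU$. So it is a closed immersion. On the generic fiber, a point of either scheme amounts to a nonzero vector $v^{(-1)}$ and arbitrary units $t_0,\dots,t_h,x_1,\dots,x_{h+1}$. Hence $\widetilde{\rm M}=\calU$. The functions $t_j,x_j$ are defined intrinsically up to units, so their divisors descend to $\Mspl$ and are $\calG$-stable. \qed

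\begin{Lemma}\label{connected}
The geometric fibers of $\Mspl\to\Mloc$ are connected. Hence the completed local rings of $\Mloc\otimes O_{\breve F}$ are domains.
\end{Lemma}

\begin{proof}
Fix $(\calF_j)$ in the special fiber, and let $K_j\subset\Lambda_j^+$ be the image of $\calF_j$. If $K_h\ne0$, then $L_h=K_h$, and (S3) follows from $q(\calF_h)=0$. If $K_h=0$, then (S3) says that $L_h$ lies in the $V_\infty$-part. In both cases $L_h$ maps into $K_{-1}$, so the link from $L_h$ to $L_{-1}$ imposes no condition.

Now choose $L_{h-1},\dots,L_{-1}$ in turn. Either $L_j=K_j$, or $K_j=0$ and $L_j$ is any line in the preimage of $L_{j+1}$. So the fiber is a tower of proper maps whose fibers are non-empty projective spaces. The base change of $\Mspl$ to a completed local ring is therefore connected and regular, which gives the second statement.
\end{proof}

\section{Resolutions in arbitrary signature}\label{positive}

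Call a semi-stable resolution \emph{good} if it is $\calG$-equivariant and its special fiber is a sum of smooth $\calG$-stable divisors. In this section we prove:

\begin{Theorem}\label{existence}
$\Mloc$ has a good resolution if $V_0=0$, or $V_\infty=0$, or $h=0$ and $\dim V_\infty=1$.
\end{Theorem}

With Theorem \ref{main2} this gives the existence half of Theorem \ref{main3}, except when $\dim V_\infty=2$. In that case $V_\infty$ is a hyperbolic plane over $\breve F$, and $\calG^\circ$ fixes both isotropic lines of its reduction. So $\calG^\circ$ preserves a finer chain with $V_\infty=0$, to which Theorem \ref{existence} applies.

\subsection{Two lemmas}
An ideal or divisor is \emph{vertical} if it is trivial on the generic fiber.

\begin{Lemma}\label{alcove}
Let $\calD$ be a finite set of vertical Cartier divisors on an $O_F$-scheme $X$ of finite type. Suppose that, locally for the smooth topology, $X$ is the toric scheme of a polytope defined by inequalities $\val z_i-\val z_j\ge c$, where $c\in\mathbb Z$, the $z_i$ for $i\ge1$ are the torus coordinates and $z_0=1$. Suppose that the members of $\calD$ are locally divisors of monomials $\pi^cz_i$, with every $i$ occurring. Then the normalized blow-up of all the fractional ideals $\calO(-D)+\pi^c\calO(-D')$, $D,D'\in\calD$, is semi-stable. Components of its special fiber which meet are distinguished by their multiplicities in $\calD$.
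\end{Lemma}

\begin{proof}
The blow-up corresponds to cutting the polytope by all hyperplanes $\val z_i-\val z_j\in\mathbb Z$; see \cite{KKMS}. The pieces are alcoves of type $A$, which are unimodular simplices. The multiplicities give the coordinates of their vertices.
\end{proof}

\begin{Lemma}\label{lift}
Let a smooth $O_F$-group $\calG'$ act on a normal flat scheme $X_0$. Let $X\to X_0$ be the normalized blow-up of a vertical ideal. If every element of $\calG'(O_{\breve F})$ lifts to an automorphism of $X\otimes O_{\breve F}$, then the action lifts to $X$.
\end{Lemma}

\begin{proof}
The exceptional divisor has finitely many translates. The direct image of the ideal of a large multiple of their sum is a vertical ideal with blow-up $X$, and it is stable under $\calG'(O_{\breve F})$. These points are universally schematically dense in $\calG'$, so the ideal is $\calG'$-stable.
\end{proof}

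\subsection{A single lattice}\label{single}
Let $h=0$ and $\Lambda=\Lambda_0$. Assume $V_0=0$ (the \emph{orthogonal} case) or $\dim V_\infty\le1$ (the \emph{symplectic} case). Put $\varpi=\pi$ in the first case and $\varpi=1$ in the second, and set $H=\Omega/\varpi$ and $\delta'=\delta/\varpi$. Then $H(v,v)=\delta'Q(v)$. Since $x^+\equiv x^-\bmod\delta$, the group $\calG$ preserves the bilinear form $H$ on $\Lambda^+/\delta$ up to scalars. Let $T$ be the Gram matrix of $H$ on the tautological bundle $U$ of $\Gr(s,\Lambda^+)$.

\begin{Proposition}\label{vertex}
There is a good resolution $B\to\Mloc$ dominating $\Gr(s,\Lambda^+)$ on which $\coker(T)/\delta$ is locally $\bigoplus\calO/(b_i)$ with $b_1|\cdots|b_s$, and all ideals $(b_i,\pi^c)$ are invertible.
\end{Proposition}

\begin{proof}
\emph{Step 1.} Let $A$ be a generic alternating or symmetric matrix and $\gamma$ a variable. The blow-up of the Fitting ideals of $\coker(A)/\gamma$ is covered by charts on which, after a change of basis,
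\[
A=\diag(z_1A_1,\dots,z_iA_i,\gamma A'),\qquad z_1|\cdots|z_i|\gamma,
\]
with the $A_j$ invertible. Here $z_1,z_2/z_1,\dots,\gamma/z_i$ and the entries of $A'$ are independent, that is, part of a system of \'etale coordinates. To see this, blow up the ideal generated by $\gamma$ and the entries. Where $\gamma$ does not generate it, $A/z_1$ has an invertible principal block of size at most $2$. Its Schur complement is again generic, and we continue with $\gamma/z_1$.

\emph{Step 2.} Let $B_1$ be the blow-up of $\Gr(s,\Lambda^+)$ along the Fitting ideals of $\coker(T)/\delta'$ and $\coker(T)/\delta$. We compute it on the frame bundle of $U$. Let $A$ be the alternating matrix which agrees with $T$ above the diagonal, so that $T\equiv A\bmod\delta'$. If $\delta'$ is not a unit, then $H\bmod\pi$ is alternating with radical of dimension at most one. The entries of $A$ are then independent, and we apply Step 1 with $\gamma=\delta'$. In the symplectic case this describes $B_1$.

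In the orthogonal case with $p$ odd, $\delta'$ is a unit and $S=T/\delta'$ is a generic symmetric matrix modulo $\pi$. If $p=2$, choose the chart so that $\delta'/z_i$ vanishes at the point considered. The upper block of $T$ is then $\diag(z_jA_j)$ times an invertible matrix. Its Schur complement is $\delta'S$, where $S\equiv A'+C\bmod\delta'/z_i$ and $C$ is the lower block of $(T-A)/\delta'$. As $H^t\equiv-\eps^{-1}H\bmod\delta$, the matrix $S$ is symmetric modulo $\pi$.

We check that $S$ is generic modulo $\pi$ for $p=2$ as well. Varying $A'$ moves the frame only by multiples of $\delta'$. So it moves the off-diagonal entries of $S$ freely and fixes the diagonal ones, which are the values of $Q$ on the last basis vectors. These values can be moved freely with $A$ fixed, because deformations of the frame realize all first-order deformations of $Q|_U$. The one exception is that the value of $Q$ on the radical vector $e$ cannot be moved, if $n$ is odd and $e\in U$. This matters only if $e$ is in the span of the last basis vectors. Then $S(e,e)$ is a unit, and we replace $S$ by the Schur complement of this entry.

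Now apply Step 1 to $S$ with $\gamma=\pi$. We find that $B_1$ is locally the toric scheme of
\[
z_1|\cdots|z_i|\delta',\qquad z_1'|\cdots|z'_l|\pi .
\]
Lemma \ref{alcove}, applied to $0$ and the elementary divisors of the two cokernels, produces $B$.

\emph{Step 3.} We show that $B$ maps to $\Mloc$. Over a discrete valuation ring, the following inclusion holds in $U^\vee$:
\begin{equation}\label{contains}
\delta U^\vee\subset H(\varpi U+\delta\Lambda^+,\,\cdot\,).
\end{equation}
Otherwise some primitive $u\in U$ has $H(\varpi U+\delta\Lambda^+,u)\subset\delta\mm$. Then $u$ reduces into the radical of $H$, so $Q(u)$ is a unit. This contradicts $H(\varpi u,u)=\delta Q(u)$. So the map $(x^+,y)\mapsto H(x^+-\delta y,\cdot)\in U^\vee$ has the same ideal of maximal minors as $(T\mid\delta)$. That ideal is invertible on $B$, so \eqref{generic} extends to a subbundle $\calF\subset\Lambda_B$.

The lattice $\Lambda_{-1}$ is $\Lambda$ or $\pi\Lambda$, except in the symplectic case with $n=2m+1$. There $\Lambda_{-1}=\pi\Lambda+O_Fe$, with $e$ the basis vector of $V_\infty$. Put $N=\Lambda_B/(\calF+t\Lambda_B)$. We compute lengths over a discrete valuation ring $R$, normalized so that $R/\pi$ has length $1$. The module $N$ has length $\val\det(t|\Lambda_R/\calF)=n$. The image of $\calF$ in the symplectic module $\Lambda_R/(t,e)=(R/\pi^2)^{2m}$ is isotropic, so $N/e$ has length at least $2m$. If $\gamma e\in\calF+t\Lambda_R$, then $q(\calF)=0$ gives $\gamma^2\in\pi^2R$. So $N/e$ has length exactly $2m$. Its Fitting ideal on $B$ is therefore $(\pi^{2m})$, and \eqref{fitting} applies.
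\end{proof}

From now on exclude the symplectic case with $n$ odd. Then $\Lambda_{O_F}/t$ is a nondegenerate quadratic or symplectic module over $O_F/\pi^2$, with the form induced by $q$ or by $(x,\pi x')$. Lift it to such a module $E$ over $O_F$, with similitude group $\mathsf H$. Put
\[
E'=\pi^{-1}\ker(E_B\to N),\qquad N=\Lambda_B/(\calF+t\Lambda_B).
\]
As $N=\coker(t|\Lambda_B/\calF)$, the sheaf $E'$ is a vector bundle with the same determinant as $E_B$. The form is integral on $E'$ because $\calF$ is isotropic. Hence it is nondegenerate on $E'$. Let $\lambda_i$ be the cocharacter $(1^i,0^{n-2i},(-1)^i)$ with respect to a Witt basis.

\begin{Lemma}\label{cartan}
\'Etale locally on $B$ there is a Witt basis of $E_B$ such that $E'=\lambda_1(x_1)\cdots\lambda_m(x_m)E_B$, where $x_1\cdots x_m$ divides $\pi$.
\end{Lemma}

\begin{proof}
Over a discrete valuation ring $R$, the image of $\calF$ in $\Lambda^+/\pi$ is that of $\{u\in U:H(u,U)\subset\delta R\}$. This follows from \eqref{contains} in the orthogonal case, and from the perfectness of $H$ in the symplectic case. So
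\[
N/\pi\cong(R/\pi)^{n-s}\oplus\bigoplus_iR/(\pi,\delta/b_i).
\]
By the Cartan decomposition, the elementary divisors of $E'$ relative to $E$ are stable under inversion. So $N/\pi$ determines $N$. It follows that the Fitting ideals of $N$ are invertible on $B$, and that $E'$ has elementary divisors $\sigma_i^{\pm1}$ (and $1$ if $n$ is odd) with $\sigma_m|\cdots|\sigma_1|\pi$.

Now work over a strictly henselian local ring of $B$ in which $\sigma_1$ is not a unit. Choose $e'\in E'$ such that $e=\sigma_1e'$ is primitive in $E$. It is isotropic modulo $\mm$, so it pairs to a unit with some $f\in E$. The planes $\langle e,f\rangle\subset E$ and $\langle e',\sigma_1f\rangle\subset E'$ are unimodular and have the same generic fiber, so they split off. In the quadratic case, make $f$ isotropic by adding a multiple of $e$, and then $e'$ by adding a multiple of $\sigma_1f$. We conclude by induction, with $x_i=\sigma_i/\sigma_{i+1}$ and $\sigma_{m+1}=1$.
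\end{proof}

\subsection{The graph of a cocharacter}\label{graph}
In this subsection $E$ is split, $Y$ is a flag scheme of $\mathsf H$ and $\lambda=\lambda_i$. The weights of $\lambda$ on $\Lie\mathsf H$ lie in $[-2,2]$. Let $P^+\subset\mathsf H$ be the subgroup of those $g$ for which $\lambda(x)^{-1}g\lambda(x)$ extends over $x=0$, and let $P^-$ be its opposite.

\begin{Proposition}\label{K}
There is a sequence of normalized blow-ups $K_\lambda\to Y\times\Af^1$, with centers in $x=0$, such that:
\begin{itemize}
\item[a)] the map $(y,x)\mapsto\lambda(x)^{-1}y$ extends to $K_\lambda\to Y$;
\item[b)] $K_\lambda$ is smooth over $O_F$, and ${\rm div}(x)$ is a reduced sum of smooth divisors with relative normal crossings;
\item[c)] the centers and these divisors are stable under scaling $x$, under $y\mapsto gy$ for $g\in P^+$, and under $y\mapsto\lambda(x)g\lambda(x)^{-1}y$ for $g\in P^-$.
\end{itemize}
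\end{Proposition}

\begin{proof}
\emph{Step 1: broken orbits.} Embed $Y$ equivariantly in a projective space and decompose $y=\sum y_c$ by weights. Given a valuation, let $c\mapsto\nu(c)$ be the largest convex function with slopes in $[0,\val x]$ and $\nu(c)\le\val y_c$. Thus $\nu(c)$ is the minimum of the following quantities: $\val y_{c'}$ for $c'\ge c$; $\val y_{c'}+(c-c')\val x$ for $c'\le c$; and the linear interpolations at $c$ between two weights. So for sufficiently divisible $M$ and $c\in\mathbb Z$, the function $M\nu(c)$ is the valuation of an integrally closed ideal $\mathfrak a_c$. We also have
\[
\nu(c)=\max_{0\le\tau\le1}\big(\val(\lambda(x^\tau)^{-1}y)+\tau c\val x\big),
\]
which shows that $\mathfrak a_c$ has the invariance in c). Let $K^0$ be the normalized blow-up of all the $\mathfrak a_c$; finitely many suffice. Large values of $c$ give a).

\emph{Step 2: charts.} After an unramified extension, each $\lambda$-fixed point of $Y$ has a stable open neighborhood $N^-\times N^0\times N^+$. This is a representation of $\Gm$ with weights in $[-2,2]$, decomposed by sign. To $(a^-,a^0,a^+)$ and $t\in\Af^1$ attach the points
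\[
{\rm in}=(a^-,a^0,\lambda(t)a^+),\qquad{\rm out}=(\lambda(t)^{-1}a^-,a^0,a^+).
\]
Given $l+1$ such neighborhoods, let $\calU$ be the scheme of tuples $(a_i,t_i)_{0\le i\le l}$ with ${\rm out}_{i-1}={\rm in}_i=:y_i$ for $1\le i\le l$. Put $y=y_0={\rm in}_0$, $y_{l+1}={\rm out}_l$ and $x=t_0\cdots t_l$. The torus $\Gm^l$ acts on $\calU$. Its $i$-th factor moves $y_i$ and scales $t_{i-1},t_i$ with opposite weights $\pm1$.

Consider a point with all $t_i=0$ at which $y_1,\dots,y_l$ are not fixed by $\lambda$. Let $c_0<\dots<c_l$ be the weights of the fixed points $a_i^0$. The variables $(a^0_{i-1},a^+_{i-1})$ and $a_i^-$ move $y_i$ along its orbits under the parts of $\Lie\mathsf H$ of weight $\ge0$ and $<0$. Together they span the tangent space of $Y$. The Jacobian of the equations in these variables is block triangular, so $(t_i):\calU\to\Af^{l+1}$ is smooth at the point.

Shrink $\calU$ to a stable affine neighborhood on which $y_i$ and $y_{i+1}$ have nonzero components of weight $c_i$. There $\nu$ has slope $\val(t_0\cdots t_{i-1})$ between $c_{i-1}$ and $c_i$, and slopes $0$ and $\val x$ at the two ends. So the $\mathfrak a_c$ are invertible, and we get a birational map $\calU/\Gm^l\to K^0$.

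This map is quasi-finite at our point. Indeed, the $t_i^M$ are ratios of generators of the $\mathfrak a_c$, so the fiber lies in $t=0$. The points $y_0$ and $y_{l+1}$ are determined on the fiber. The ratios of generators of $\mathfrak a_c$ for $c_{i-1}\le c\le c_i$ determine $y_i$ up to $\Gm$ and finitely many choices. By Zariski's main theorem the map is a local isomorphism.

These charts cover the locus $x=0$. Given a valuation, take for $c_i$ the breaks of $\nu$, and take $t_i$ with valuations the jumps of the slope.

The stabilizer of $y_i$ is trivial or $\mu_2$, since the weights on $N^+$ are $1$ and $2$. The locus $t=0$ embeds equivariantly in $Y^{l+2}$ by $(y_i)$, so each weight on its tangent space involves at most one factor of the stabilizer. Taking a slice, we see that $K^0$ is \'etale locally of the following form:
\begin{quote}
$(*)$ a quotient $\Af^{M'}/\mu_2^e$ by a diagonal action, with $x=t_0\cdots t_l$. Each factor $\mu_2$ acts on exactly two of the $t_i$. The intervals between these pairs have disjoint interiors. Every other coordinate is acted on by at most one factor.
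\end{quote}
The order of the $t_i$ is globally defined. It is the order of the labels $c_i$, where a component of $x=0$ is labelled by the unique break of $\nu$ for its valuation.

\emph{Step 3: removing the quotient singularities.} Fix finitely many charts $(*)$ covering $x=0$. Among the intervals of labels occurring in them, choose one, $[c,c']$, minimal for inclusion. Consider the points lying on exactly two components, with labels $c$ and $c'$, at which these components are not Cartier. Blow up the closure of this set and normalize. Give the exceptional divisor a new label between $c$ and $c'$. The center has the invariance in c).

By minimality, the center in a chart is empty or is the image of the fixed locus of a single factor $\mu_2$. Say this factor acts on $t_i,t_j$ and on further coordinates $w_a$. The new charts have coordinates
\[
(t_i^2,\ t_j/t_i,\ w_a/t_i),\qquad(t_i/t_j,\ t_j^2,\ w_a/t_j),\qquad(t_i/w_1,\ w_1^2,\ t_j/w_1,\ w_a/w_1).
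\]
Each is of the form $(*)$ with one factor fewer. For example, in the first chart a factor whose interval ended at $t_i$ now acts on $t_j/t_i$ and the $w_a/t_i$ in place of $t_i$. The process therefore terminates, and this gives b).
\end{proof}

\subsection{Proof of Theorem \ref{existence}}
The third case is Proposition \ref{vertex}. If $V_\infty=0$, take $\Lambda=\Lambda_h$. If $V_\infty\ne0$ and $V_0=0$, take $\Lambda=\Lambda_0$. Let $\calG_\Lambda$, $B$, $E$, $E'$ be attached to this lattice as in \S\ref{single}. Up to scaling, the other lattices of the chain correspond to the members of an isotropic flag in $\Lambda/\pi\Lambda$ or to their orthogonals. Lift this flag to a point $y^0\in Y(O_F)$, where $Y$ is the scheme of flags of this type in $E$.

In the notation of Lemma \ref{cartan}, put $E_i=\lambda_1(x_1)\cdots\lambda_i(x_i)E_B$. Since the $\lambda_i$ are all dominant, an automorphism preserving $E_B$ and $E'$ preserves every $E_i$. So the $E_i$ do not depend on the basis. Locally on $B$ define
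\[
\Gamma=(K_{\lambda_1}\times_Y\dots\times_YK_{\lambda_m})\times_{\Af^m}B,
\]
where the map a) on each factor is matched with the projection of the next.

Let $\mathsf B^\pm$ be the opposite Borel subgroups contained in all the $P^\pm$. Cut the fiber product at one copy of $Y$, writing it as $Z_1\times_YZ_2$. By c), the map $Z_1\to Y$ is $\mathsf B^-$-equivariant and $Z_2\to Y$ is $\mathsf B^+$-equivariant. Hence
\[
\mathsf B^-\times\mathsf B^+\times(Z_1\times_YZ_2)\longrightarrow Z_1\times Z_2
\]
is smooth, being a base change of $\mathsf B^-\times\mathsf B^+\times Y\to Y\times Y$. So, locally for the smooth topology, $\Gamma$ is obtained from $B$ by factoring each $x_i$ into a product of new variables. In particular it is flat and normal.

The local schemes $\Gamma$ glue. Indeed, suppose $g$ and $\lambda(x)^{-1}g\lambda(x)$ are integral over a local ring in which $x$ is not a unit. Then $g$ reduces into $P^+$, so it lies in the big cell, and $g=\lambda(x)g^-\lambda(x)^{-1}g^+$ with $g^\pm\in P^\pm$. By c), $g$ acts on the base change of $K_\lambda$ and preserves a relatively ample exceptional divisor. We obtain a blow-up $\Gamma\to B\times Y$ of a vertical ideal, functorial for similitudes of $(E_B,E')$.

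The divisors ${\rm div}(x_i)$ are reduced and have no common component, since their sum is at most ${\rm div}(\pi)$. Write the special fiber of $B$ as an ordered sum of smooth invariant divisors, starting with those making up ${\rm div}(x_1)$, then ${\rm div}(x_2)$, and so on. On $\Gamma$, each ${\rm div}(x_i)$ is also the ordered sum of the divisors in b). Lemma \ref{alcove} applies to the partial sums of these two decompositions. It gives a functorial semi-stable scheme $\Gamma'\to B\times Y$.

Let $\widetilde\calG$ be the smooth group whose points in flat $O_F$-algebras are the pairs in $\calG_\Lambda\times\mathsf H$ acting in the same way on $E/\pi^2$. It is the dilatation along the graph of $\calG_\Lambda\to\mathsf H$ modulo $\pi^2$. That homomorphism is smooth: in the proof of Proposition \ref{group}, the elements $a\in\pi O_F$ realize all elements of $\calQ\otimes k$ which induce zero on $\Lambda/\pi\Lambda$. So the orbit map $\widetilde\calG\to Y$ of $y^0$ is smooth.

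By Lemma \ref{lift}, $\widetilde\calG$ acts on $\Gamma'$. Let $X$ be the fiber of $\Gamma'$ over $y^0$. Then $\widetilde\calG\times X\to\Gamma'$ is smooth, so $X$ is semi-stable. Every element of $\calG(O_{\breve F})$ lifts to an element of $\widetilde\calG$ fixing $y^0$. So $\calG$ acts on $X$ by Lemma \ref{lift}, and it preserves the smooth divisors given by Lemma \ref{alcove}.

Finally, let $W$ be a member of the flag $y^0$, or its orthogonal. On $X$ it extends to a subbundle $W'\subset E'$. So $N/W=\coker(\pi:E'/W'\to E/W)$ has invertible Fitting ideal. By \eqref{fitting}, $X$ maps to $\Mloc$. \qed

\section{Levels without a semi-stable resolution}\label{negative}

Let $k$ be algebraically closed, $s\ge2$ and $V_0\ne0$. We must exclude a semi-stable resolution $X$ when $\dim V_\infty\ge3$, and when $\dim V_\infty=1$ and $h\ge1$. Fix a hyperbolic plane $C=\langle c_+,c_-\rangle\subset V_0$, spanned by basis vectors with $\Omega(c_+,c_-)=1$.

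We shall pass to fixed points. Let $\Gm\subset\calG^\circ$, and let $X'$ be the closure in $X$ of a component of the fixed locus in the generic fiber. At a point of $X'$ choose formal coordinates which are eigenfunctions and include equations of the branches of the special fiber. These equations have weight zero, since they do not vanish on $X'$. Hence $X'$ is semi-stable, and its branches at each point are cut out by the branches of $X$. For a component $E$ of its special fiber, $E(\cdot)$ denotes the order of vanishing along $E$.

\subsection{The case $\dim V_\infty\ge3$}
Choose a hyperbolic plane $\langle a_+,a_-\rangle$ in $\Lambda_0\cap V_\infty$ with $\Omega(a_+,a_-)=\pi$. Let $\Gm$ act with weights $\pm1$ on $a_\pm,c_\pm$ and trivially on their orthogonal complement $V''$. Take the fixed component $\PP^1\times\PP^1\times\Gr(s-2,V'')$ of subspaces
\[
U=\langle a_++z_+c_+,\ a_-+z_-c_-\rangle\oplus U''.
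\]
Let $\nu$ be the monomial valuation with $\nu(z_\pm)=\frac12$ which is the Gauss valuation of $\Lambda_0\cap V''$ on the last factor.

Let $g$ be the isometry $c_+\mapsto c_-$, $c_-\mapsto-c_+$, $a_+\mapsto a_-$, $a_-\mapsto-\eps^{-1}a_+$. If $n$ is even, let $g$ also act on a second plane of $V_\infty$ as it does on $\langle a_\pm\rangle$. The component group of $\calG$ is trivial for odd $n$ and has order at most $2$ for even $n$, by the Kottwitz homomorphism. So $g\in\calG^\circ$. It acts on $X'$, with $(z_+,z_-)\mapsto(\eps z_-,z_+)$, and it fixes $\nu$. It also fixes every component of the special fiber of $X$. Hence it fixes every component $E$ of the special fiber of $X'$ through the center of $\nu$, and so $E(z_+)=E(z_-)=:\kappa\in\mathbb Z$.

By \eqref{generic}, the weight one part of $\calF_0$ is the graph
\[
x^+=\frac{\delta\,(\pi y_1+z_-y_2)}{\pi+z_+z_-}\,(1,z_+).
\]
All four coefficients have $\nu>0$, so they are regular at the center of $\nu$. For $f=\delta z_-/(\pi+z_+z_-)$ we find $E(f)=\val\delta+\kappa-\min(1,2\kappa)\ge\val\delta$. So $f/\delta$ is regular at the center. This contradicts $\nu(f/\delta)=-\frac12$.

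\subsection{The case $\dim V_\infty=1$, $h\ge1$: an affine chart}
Let $e$ span $V_\infty$, with $q(e)=1$. Choose basis vectors $w\in V_h$, $w^*\in V_h^*$, with signs such that $\Omega(w,w^*)=1$. Put $V'=\langle e,c_\pm,w,w^*\rangle$ and $\Lambda=\Lambda_h\cap V'$. Let $\Gm$ act trivially on $V'$ and with distinct nonzero weights on the other basis vectors. Take for $X'$ the closure of a fixed component $\Gr(2,V')\times\{U''\}$. The centralizer $\calG'$ of $\Gm$ in $\calG^\circ$ is smooth with connected fibers, and it acts on $X'$. The subspace \eqref{generic} for $V'$ extends over $X'$, both for $\Lambda$ and for $\Lambda_{h-1}\cap V'$.

Write $\omega$ for the alternating form $\Omega$ on $C$. For $v,v'\in C$ put $\psi=\omega(v',v)$, and let $U$ be spanned by
\[
u_0=e+v+(\psi+\delta\xi)w,\qquad u_1=w^*+v'+z_0w .
\]
By \eqref{generic}, $\calF\subset\Lambda_R$ is given by
\[
x^+=a_0u_0+a_1u_1,\qquad a_0=\xi a_1+\Omega(y,u_0),\qquad\Omega(y,u_1)=\xi a_0 .
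\]
This is a graph over $a_1$ and the coordinates of $y$ other than $y_w$. One recovers $v,v',z_0,\xi$ polynomially from its coefficients. So $Z=\Af^6_{O_F}$, with these coordinates, is open in the closure of $\Gr(2,V')$ in the Grassmannian of $\Lambda_{O_F}$. We change coordinates to $(u,v,z,\xi)$, where
\[
u=v'-\eps\xi v,\qquad z=z_0+\xi(\psi-\bar\pi\xi).
\]
Then $\psi=\omega(u,v)$. Put $\eta=\pi u+\psi v$, so that
\begin{equation}\label{identities}
\omega(u,\eta)=\psi^2,\qquad\omega(\eta,v)=\pi\psi .
\end{equation}
Modulo $t$ and $e$, the generators of $\calF$ given by $a_1=1$ and by $y_C=c$ are
\begin{equation}\label{gens}
w^*+v'+\xi v+zw,\qquad\omega(c,v)v-\pi c+\omega(c,\eta)w .
\end{equation}
The other two generators have $w$-coordinates $\delta(\psi-\bar\pi\xi)$ and $-(\psi-\bar\pi\xi)^2-\pi z$. By \eqref{fitting} and \eqref{identities}, the ideal
\[
J=(\pi^2,z,\eta)
\]
is invertible on the preimage $X_Z\subset X'$ of $Z$. The map $X_Z\to Z$ is proper and is an isomorphism on generic fibers.

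We need part of the action of $\calG'$. It contains $SL(C)$, acting linearly on $u$ and $v$, and a torus acting by $(u,v,z,\xi)\mapsto(\tau u,v,\tau^2z,\tau\xi)$. Its Lie algebra contains $x\mapsto\Omega(a,x)a'+\Omega(a',x)a$ for $(a,a')=(e,w)$, $(w,\pi c)$ and $(w,\pi_0c)$, where $c$ is an $O_{F_0}$-combination of $c_\pm$. It also contains $x\mapsto\pi_0\Omega(w,x)w$. These give vector fields with $\dot v=0$ and
\begin{equation}\label{fields}
\begin{array}{lll}
\dot\xi=1,&\dot u=-(1+\eps)v,&\dot z\equiv0\bmod\pi^2;\\
\dot\xi=-\omega(c,v),\quad&\dot u=\pi c+\eps\,\omega(c,v)v,\quad&\dot z\equiv-\omega(c,\eta)\bmod\pi^2;\\
\dot\xi=0,&\dot u=\pi_0c,&\dot z\equiv0\bmod\pi^2;\\
\dot\xi=0,&\dot u=0,&\dot z=\pi_0 .
\end{array}
\end{equation}
For a component $E$ of the special fiber of $X_Z$, let $\wt(E)$ be the order along $E$ of the Jacobian of $X_Z\to Z$. Put $\psi'=\psi/\pi$ and $z'=z/\pi$, and let $\Sigma=\{\pi=\psi=z=0,\ v\ne0\}$.

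\begin{Lemma}\label{components}
{\rm a)} If $E(v)=0$, then $\wt(E)\le4$.

{\rm b)} If $E(v)=0$ and $E(J)=1$, then either $E$ is the exceptional divisor of the blow-up of $\Sigma$, so that $\wt(E)=2$, or $u_\pm^2+\psi'u_\pm v_\pm-z'v_\pm^2$ vanishes on $E$ for both signs.

{\rm c)} If $E(v)=E(J)=0$, then $\wt(E)=0$.

{\rm d)} There is no $E$ with $E(v)>0$ and $E(\psi)=E(J)=1$.
\end{Lemma}

\begin{proof}
a) Take the four fields \eqref{fields}, for suitable $c$, and two fields from $\mathfrak{sl}(C)$. They are regular on $X_Z$, and their determinant on $Z$ has order $4$ along $E$.

b) In $\{v\ne0\}$, the zero set of $J$ is $\Sigma$. The first two fields and $\mathfrak{sl}(C)$ span its tangent spaces, so $\Sigma$ is open in a $\calG'$-orbit. The center of $E$ on the blow-up of $\Sigma$ is a stable subvariety of $\Sigma\times\Af^2_{(\psi',z')}$.

On $\Sigma$ write $u=\lambda v$. The divisor $z'=\lambda^2+\lambda\psi'$ is stable. Indeed, by \eqref{gens} it expresses that the image of $\calF$ modulo $(t,e)$ contains a vector orthogonal to $w^*$ and congruent to $w^*$ modulo $\pi$.

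Consider a point of $\Sigma$ with $u=\xi=0$. It is fixed by the torus and by the isometries $x\mapsto x-x_wc+\omega(c,x_C)w^*$. On the fiber $\Af^2$ the latter act by $\psi'\mapsto\psi'-\omega(c,v)z'$. So the stabilizer is transitive on $\{z'\ne0\}$. Thus the center of $E$ is either everything or contained in the above divisor.

c) The center of $E$ on $Z$ is stable and is not contained in $\Sigma$. It meets $\Sigma$, by the torus action, so it contains $\Sigma$. Suppose it is a hypersurface in the special fiber. By $SL(C)$-invariance, its equation involves only $\psi,z,\xi$. Its projectivized normal cone along $\Sigma$ is then a stable divisor in $\Sigma\times\PP^1_{(\psi:z)}$ which is independent of $\lambda$. But by the proof of b), the only stable divisor is $z=\lambda\psi$. So $E$ is birational to the special fiber of $Z$.

d) Here $E(u)=0$. Let $E^\circ\subset E$ be the open set where $u\ne0$ and $\eta$ generates $J$. Locally write $\pi=d\,d_1$ with $E=\{d=0\}$. Then $\eta/d\equiv d_1u\bmod d$, while $J$ is generated by a monomial in the equations of the branches. So $J=(\pi)$ near $E^\circ$. As $\psi^2\in J$, the function $\psi'$ is regular on $E^\circ$. The map $(u,\xi,z'):E^\circ\to\{u\ne0\}\times\Af^2$ is proper, because $J$ is invertible. Hence $\psi'$ is algebraic over $k(u,\xi,z')$.

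On the other hand, $\psi'\ne0$ on $E$. Apply two fields from $\mathfrak{sl}(C)$, the first two fields \eqref{fields} and the field of the torus to $u_+,u_-,\xi,z',\psi'$. The resulting matrix is block triangular and generically invertible on $E$. So these five functions are algebraically independent, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{main3}}
Let $\nu$ be the monomial valuation with
\[
\nu(u_\pm)=\nu(v_\pm)=\tfrac12,\qquad\nu(z)=\nu(\pi)=1,\qquad\nu(\xi)=0 .
\]
Then $\nu(\psi)=\nu(J)=1$ and $\nu(\eta)=\frac32$. Let $\zeta$ be its center on $X_Z$, with maximal ideal $\mm$. Since $\nu(\mm)\ge\frac12$, there are at most two components $E,E'$ through $\zeta$; put $E'=E$ if there is only one. Then
\[
E(J)+E'(J)=2,\qquad E(\psi)+E'(\psi)\le2 .
\]
By the \emph{linear form} of an element of $\mm$ we mean its class in $\mm/\mm^2$.

\emph{Case 1: $E(J)=E'(J)=1$.} Then $E(\psi)=E'(\psi)=1$, so $E(v)=E'(v)=0$ by d). The functions $\psi',z'$ are units at $\zeta$.

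Suppose that the second alternative of b) holds for one of the components, say $E=\{d=0\}$. The polynomial $T^2+\psi'T-z'$ is irreducible over the residue field of $\nu$, hence over $k(\zeta)$. So the linear forms of $u_\pm,v_\pm$ are multiples of $d$. If $E=E'$ we may take $d=\pi$, and this contradicts $\nu(u)=\frac12$. If $E\ne E'$, it contradicts $\omega(u,v)=\psi'\pi$.

Therefore $E=E'$, the point $\zeta$ is smooth and $\wt(E)=2$. Modulo $\pi$ the four linear forms satisfy $\omega(u,v)=0$, so they span at most two dimensions. As $z\in(\pi)$, the Jacobian lies in $\pi\mm^2$. But it is $\pi^2$ times a unit, a contradiction.

\emph{Case 2: $E(J)=0$ and $E'(J)=2$.} Let $S$ be the component of $E\cap E'$ through $\zeta$. Near a point of $S$ write $\pi=dd'f$ and $J=(d'^2g)$. Here $d,d'$ are equations of $E,E'$, and $g$ is a monomial in the equations of the other branches. Let $\ord$ be the order along a prime divisor of $S$, so that $\ord f\le1$.

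\emph{Case 2a: $E'(v)>0$.} Then $E'(u)>0$, because $E'(\eta)\ge2$. So $S$ is proper over the $\xi$-line. Write $u=d'\tilde u$, $v=d'\tilde v$ and $\psi=d'^2\tilde\psi$. The condition $\eta\in J$ reads
\[
df\tilde u+d'\tilde\psi\tilde v\in(g).
\]
Thus $\eta/(d'^2g)$ and $\pi^2/(d'^2g)$ vanish on $S$, and so $z$ generates $J$ near $S$. Reducing modulo $d'$ and modulo $d$ gives
\[
\ord\tilde u\ge\ord g-1,\qquad\ord\tilde\psi+\ord\tilde v\ge\ord g .
\]
Also $\ord\tilde\psi\ge\ord\tilde u+\ord\tilde v$. Hence $2\ord\tilde\psi\ge2\ord g-1$, and $\psi/z$ is regular on $S$. It is therefore algebraic over $k(\xi)$, contrary to the definition of $\nu$.

\emph{Case 2b: $E(v)>0$.} Write $v=d\tilde v$, $\psi=dd'\tilde\psi$ and $\eta=dd'^2\tilde\eta$. Using \eqref{identities} we get
\[
fu+d\tilde\psi\tilde v=d'\tilde\eta,\qquad\omega(\tilde\eta,\tilde v)=f\tilde\psi .
\]
So $u$ vanishes on $S$, and $S$ is again proper over the $\xi$-line. The first relation gives $\ord\tilde\eta\ge\ord f$ and $\ord\tilde\psi+\ord\tilde v\ge\ord f$. The second then gives $\ord\tilde\psi\ge\ord\tilde v$. Hence $\ord\tilde\psi\ge\ord f$, and $\psi/\pi$ is regular on $S$. This is the same contradiction.

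\emph{Case 2c: $E(v)=E'(v)=0$.} At $\zeta$ we may take $\pi=dd'$. Write $\psi=d'\tilde\psi$ and $\eta=d'^2\tilde\eta$. The linear forms of $u,v,\tilde\psi,\tilde\eta$ are nonzero and satisfy
\[
du+\tilde\psi v=d'\tilde\eta,\qquad\omega(u,v)=d'\tilde\psi .
\]
So $\tilde\psi$ or $v$ lies in the span of $d,d'$. If $\tilde\psi=\alpha d+\beta d'$, then $u+\alpha v=d'c$ for a constant vector $c$. Then $\omega(c,v)=\tilde\psi$, and so $c\ne0$. If $v=dc+d'c'$, then $u\equiv-\tilde\psi c\bmod d'$. In both cases $u_\pm,v_\pm$ span at most one dimension modulo $d,d'$.

Compute the Jacobian in a basis of relative logarithmic differentials. Since $z\in(d'^2)$, it lies in $d'^2\mm^3$. But by a) and c) it divides $d'^4$. This contradiction completes the proof. \qed

\section{Application to Shimura varieties}\label{shimura}

Now let $F_0=\mathbb Q_p$ and $V=W\otimes\mathbb Q_p$, and choose $\pi\in O_K$. As in \cite[Ch.~6]{RZ}, let $\calA^{\rm naive}_{\mathbf K}$ be the quasi-projective $O_F$-scheme classifying the following data up to prime-to-$p$ isogeny:
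\begin{enumerate}
\item a periodic chain $A_\bullet$ of $n$-dimensional abelian schemes with $O_K$-action, with isogenies of the degrees prescribed by $\Lambda_\bullet$;
\item a compatible quasi-polarization $\lambda$, up to $\mathbb Z_{(p)}^\times$, such that $\lambda\delta^{-1}:A_h\to A_h^\vee$ and $\lambda\delta^{-1}\pi^{-1}:A_{-1}\to A_0^\vee$ are isogenies of the degrees prescribed by $(\,,)$ and $b$;
\item a $K^p$-level structure.
\end{enumerate}
Its generic fiber contains ${\rm Sh}_{\mathbf K}\otimes F$ as an open and closed subscheme, on which the chain of Tate modules is standard. By definition, $\Aloc$ is the closure of this subscheme. The chain $H_1^{\rm dR}(A_\bullet)$ carries pairings $(\,,)$ and $b$. For $p=2$ we still have to construct $q$. The argument below works for every $p$.

\subsection{Quadratic forms on displays}
Let $k=\bar{\mathbb F}_p$. We use the following published results.

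(D1) For a complete local noetherian ring $R$ with residue field $k$, $p$-divisible groups over $R$ are equivalent to Dieudonn\'e displays $(P,P_1,F,F_1)$ over the Zink frame $(\WW(R),\mathbb I_R,\sigma,\sigma_1)$. The equivalence is compatible with duality, and $P/\mathbb I_RP$ is the de Rham homology with its Hodge filtration \cite[Theorems A, B and \S3]{L1}.

(D2) Let $R\to R/\mathfrak b$ be a small extension of Artin rings. Then $\sigma_1$ extends to $\mathbb I_R+\hat W(\mathfrak b)$, giving the \emph{relative frame}. On $\hat W(\mathfrak b)\cong\mathfrak b^{(\mathbb N)}$ we have $\sigma=0$, and $\sigma_1$ is the shift, which is locally nilpotent. A display over $R/\mathfrak b$ lifts uniquely to a window over the relative frame. Its lifts to $R$ correspond to the lifts of the Hodge filtration \cite[\S2]{L1}.

(D3) Let $L/\breve F$ be finite, with completed algebraic closure $\mathbf C$. A $p$-divisible group over $O_L$ has a Breuil--Kisin module $\mathfrak M$ over $\mathfrak S=W(k)[[u]]$. The display is a base change of $\mathfrak M$, and $\mathfrak M\otimes W(\mathbf C^\flat)\cong T_p\otimes W(\mathbf C^\flat)$. These identifications are functorial and respect the duality pairings up to units \cite{L1,L2}, \cite[\S2]{KM}.

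(D4) Every $\calG$-torsor on the punctured spectrum of $A_{\inf}=W(O_{\mathbf C^\flat})$ is trivial. This is Ansch\"utz's theorem \cite{An}; see \cite[Proposition 3.2.1]{PR3} for disconnected $\calG$.

A \emph{quadratic form on a window} is a quadratic form $q$ on $P$ which maps $P_1$ into the ideal of the frame and satisfies $q(F_1x)=\sigma_1q(x)$ for $x\in P_1$. Bilinear forms are a special case, by passing to direct sums.

\begin{Lemma}\label{rigid}
In {\rm(D2)}, a quadratic form on a display over $R/\mathfrak b$ lifts uniquely to the relative window. The lift is a quadratic form on a given display over $R$ if and only if it vanishes on the Hodge filtration.
\end{Lemma}

\begin{proof}
Choose a normal decomposition $P=P'\oplus P''$ with $P'\subset P_1$. Let $\theta$ be the element with $\sigma=\theta\sigma_1$ on the ideal of the frame. For any lift $q$ of the given form, define
\[
q^\sharp(F_1x'+Fx'')=\sigma_1q(x')+\sigma(x',x'')+\theta\,\sigma q(x''),
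\]
reading this as a formula for the coefficients of $q^\sharp$. The forms on the window are the solutions of $q^\sharp=q$. The operator $\sharp$ is additive, and it is locally nilpotent on forms with coefficients in $\hat W(\mathfrak b)$. So exactly one lift is fixed by it. The last assertion is the condition $q(P_1)\subset\mathbb I_R$.
\end{proof}

\begin{Proposition}\label{diagram}
On $\Aloc$ the form $q(x)=\frac12(x,x)$ is integral on $H_1^{\rm dR}(A_h)$, and the chain $H_1^{\rm dR}(A_\bullet)$ is standard. Let $\widetilde\calA$ be the resulting $\calG$-torsor and $\widetilde\calA\to\Mloc$ the map given by the Hodge filtration. At a $k$-point with image $y$, the completion of $\widetilde\calA$ is a union of irreducible components of the spectrum of a power series ring over $\hat\calO_{\Mloc,y}$.
\end{Proposition}

\begin{proof}
First take an $O_L$-point of $\Aloc$. The form $q$ is integral on the Tate module of $A_h$. By (D3) it is integral on $\mathfrak M_h$, since $\mathfrak S\cap2W(\mathbf C^\flat)=2\mathfrak S$. Hence it is integral on the display. It is a quadratic form on that window, because $2q$ is one and $\WW(O_L)$ and $O_L$ are torsion free.

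The chain $\mathfrak M_\bullet$ is standard over $\mathfrak S[1/p]$ and over $W(\mathbf C^\flat)$, hence over the punctured spectrum of $\mathfrak S$. By (D4) there is a similitude with $\Lambda_\bullet$ over the punctured spectrum of $A_{\inf}$. It extends over the closed point, as the scheme of similitudes is affine. So the chain of Dieudonn\'e modules of the special fiber is standard.

Fix $x\in\Aloc(k)$; it lifts to such a point. By Serre--Tate and (D1), the completion of $\calA^{\rm naive}_{\mathbf K}$ at $x$ classifies deformations of the chain of displays with its pairings. Let $\Def^q$ be the subfunctor on Artin rings where $(\,,)$ is the polar form of a quadratic form $q$ on the display.

Over $W(k)$, the form $q$ is unique and satisfies \eqref{relations}. By Lemma \ref{rigid} and induction, the same holds for every point of $\Def^q$. Uniqueness shows that $\Def^q$ commutes with fiber products. So it is represented by a closed formal subscheme, over which the de Rham chain is standard. This subscheme contains all $O_L$-points of the completion of $\Aloc$. That completion is reduced and flat, so it is contained in $\Def^q$. This proves the first assertion.

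Fix a trivialization at $x$. Let $\widetilde\Def$ classify a point of $\Def^q$ together with a lift of this trivialization. It is formally smooth over $\Def^q$. By (D2) and Lemma \ref{rigid}, it is also formally smooth over the completion of $\Mnv$. In both cases the relative tangent space is $\Lie\calG\otimes k$. The completion of $\widetilde\calA$ is closed in $\widetilde\Def$, and by flatness it lies in the preimage of $\Mloc$. Both are reduced of pure dimension $rs+1+\dim G$. The last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Define $\Aspl$ over $\Aloc$ by (S1)--(S3), with $H_1^{\rm dR}(A_j)$ in place of $\Lambda_{j,R}$ and the Hodge filtration in place of $\calF_j$. It is projective over $\Aloc$, with the same generic fiber. By Lemma \ref{connected} and Proposition \ref{diagram}, the map $\widetilde\calA\to\Mloc$ is smooth. The scheme $\widetilde\calA\times_{\Mloc}\Mspl$ then gives the diagram in a). Part b) follows from Theorem \ref{main2}, because the smooth $\calG$-stable divisors descend. \qed

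\smallskip
For odd $p$, one may replace $\Aloc$ in this definition by the Rapoport--Zink moduli scheme used in \cite{ZZ}. Indeed, by flatness, (S1)--(S3) force $(\calF_j)$ to lie in $\Mloc$.

\subsection{Proof of Theorem \ref{main4}}
Let $X\to\Mloc$ be the good resolution of Theorem \ref{main2} or Theorem \ref{existence}. Let $\widetilde X$ be the closure of the generic fiber of $\widetilde\calA\times_{\Mloc}X$. By Proposition \ref{diagram}, over each completed local ring of $\widetilde\calA$ it is a union of irreducible components of the base change of $X$ to a power series ring over $\hat\calO_{\Mloc,y}$. That base change is regular, so this union is open and closed in it. Hence $\widetilde X$ is semi-stable, with smooth $\calG$-stable divisors. It has a $\calG$-linearized relatively ample line bundle, so it descends to the required model.

For the parahoric level, let $G^{\rm ab}=G/G^{\rm der}$. As $G^{\rm der}$ is simply connected, $P_I^\circ$ is the preimage in $P_I$ of the parahoric subgroup of $G^{\rm ab}(\mathbb Q_p)$. Consider the covering between the zero-dimensional Shimura varieties of $G^{\rm ab}$ with parahoric and with maximal compact level at $p$. Then ${\rm Sh}_{K^pP_I^\circ}$ is open and closed in the pullback of this covering to ${\rm Sh}_{\mathbf K}$. The reciprocity map sends $O_F^\times$ into the parahoric subgroup, so both zero-dimensional varieties are unramified over $F$. Hence ${\rm Sh}_{K^pP_I^\circ}\otimes F$ extends to a finite \'etale covering of our model. \qed

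\end{document}
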